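\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\LE}{G}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[A sharp Blichfeldt inequality for symmetric bodies]{A sharp Blichfeldt-type inequality for centrally symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C07, 52B20, 52A39, 11H06}
\keywords{Blichfeldt-type inequalities, central symmetry, lattice point enumerator, mixed volumes}

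\begin{abstract}
We show that a centrally symmetric convex body whose $G$ lattice points span $\R^n$ has volume at least $2^{n-2}(G-2n+3)/n!$. Consequently, the standard crosspolytope minimizes the volume per lattice point in every dimension. We also determine the least possible volume exactly when $G\leq6n-3$ and when $G$ is large. The proof projects the body along a suitable lattice vector and controls the lattice points that are lost by mixed volumes.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n_0$ for the family of centrally symmetric convex bodies in $\R^n$, that is, compact convex sets $K=-K$ with interior points. For a bounded set $S$, we let $\LE(S)=\#(S\cap\Z^n)$, and $\dim S$ is the dimension of its affine hull. We call $K$ \emph{spanning} if $\dim(K\cap\Z^n)=n$. A lattice polytope is the convex hull of finitely many lattice points, and $C_n^\star=\conv\{\pm e_1,\dots,\pm e_n\}$ is the standard crosspolytope.

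Blichfeldt \cite{Blichfeldt} proved that every spanning convex body satisfies $n!\vol(K)\geq\LE(K)-n$. Henk, Henze and Wills \cite{HHW} conjectured that central symmetry improves this by an exponential factor, and they found sharp inequalities for polygons, crosspolytopes and zonotopes. The question is thus to find the least $c_n$ such that
\begin{equation}\label{eq_cn}
\vol(K)\geq\frac{2^n}{c_n\,n!}\LE(K)\quad\text{for all spanning }K\in\K^n_0.
\end{equation}
Henze \cite{Henze} showed that $c_n\leq\sum_{k=0}^n\binom nk\frac{2^k}{k!}=e^{O(\sqrt n)}$, so that $n!\vol(K)\geq(2-\varepsilon)^n\LE(K)$ for large $n$. The best previous estimate that we know of is $c_n\leq\binom{n+2}2$. As noted in \cite{LiuTang}, it follows from a recent theorem of Wang and Xue \cite{WangXue} on successive minima. For the interior lattice points of a lattice polytope $P\in\K^n_0$, Liu and Tang \cite{LiuTang} proved the conjecture $n!\vol(P)\geq2^{n-1}(\LE(\inter P)+1)$ of Bey, Henk and Wills \cite{BHW}. That inequality does not control the lattice points on the boundary.

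Here we show that $c_n=2n+1$, as a consequence of a stronger inequality. Our main tool needs some notation. If a vector space carries a lattice, then each rational subspace $L$ carries the intersection with that lattice, and the quotient by $L$ carries its image. We write $S/L$ for the image of a set $S$, and $S/u=S/\R u$. Volumes are scaled so that a fundamental cell has volume one. In a space of dimension $r$ we normalize the mixed volume $\mathrm V$ by
\[\nu(K_1,\dots,K_r)=\frac{r!}{2^r}\,\mathrm V(K_1,\dots,K_r),\]
and $K[i]$ stands for $i$ copies of $K$. For a centrally symmetric set $S$ of dimension $r$, we put $\nu(S)=\nu((\conv S)[r])$, computed in $\lin S$, and $\nu(\{0\})=1$.

\begin{lemma}\label{lem_layers}
Let $P\in\K^n_0$ be a lattice polytope, let $u\in P$ be a primitive lattice vector, and let $M\geq2$ be the largest integer with $\frac M2u\in P$. For $0\leq j\leq M$, let $R_j\subset\Z^n/u$ consist of $0$ and of all points that are the image of more than $j$ lattice points of $P$. Put $X_j=\conv R_j$ and $r_j=\dim X_j$. Then
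\[2\nu(P)\geq\sum_{i=0}^{r_1}\nu(X_0[n-1-i],X_1[i])+\nu(X_0/\lin X_1)\sum_{j=2}^M\big(\nu(X_{j-1})+r_j\nu(X_j)\big).\]
\end{lemma}

We apply this in a direction $u$ for which $\nu(P/u)$ is smallest. Such a choice of direction, and inequalities between the volumes of the projections along dependent vectors, also appear in the work of Liu and Tang \cite[Sects.~2 and~3]{LiuTang}. Together with the Alexandrov--Fenchel inequality, this leads to our main result.

\begin{theorem}\label{thm_main}
For every $n\geq1$ and every spanning $K\in\K^n_0$, we have
\begin{equation}\label{eq_main}
\vol(K)\geq\frac{2^{n-2}}{n!}\big(\LE(K)-2n+3\big).
\end{equation}
Moreover,
\begin{equation}\label{eq_ratio}
\vol(K)\geq\frac{2^n}{(2n+1)\,n!}\LE(K),
\end{equation}
with equality if and only if $K=UC_n^\star$ for some $U\in\mathrm{GL}_n(\Z)$.
\end{theorem}

For lattice crosspolytopes, \eqref{eq_main} goes back to \cite{HHW}. The next result shows that \eqref{eq_main} is attained for every admissible value $\LE(K)\leq6n-3$, and that for all other values it is within a factor $\frac{2n}{2n-1}$ of the optimum.

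\begin{theorem}\label{thm_exact}
Let $N\geq n\geq2$ and $a=N-n+1$. Let $v(n,N)$ be the infimum of $\vol(K)$ over all spanning $K\in\K^n_0$ with $\LE(K)=2N+1$. Then
\[a+1\leq\frac{n!}{2^{n-1}}\,v(n,N)\leq a+\Big\lceil\frac a{2n-1}\Big\rceil.\]
The second inequality is an equality if $N\leq3n-2$, and also if $N$ is sufficiently large in terms of $n$.
\end{theorem}

Gillet and Soul\'e \cite{GS} compared the numbers of lattice points in $K$ and in its polar body $K^\star$. Theorem \ref{thm_main} improves both of the bounds that Henze \cite[Thm.~1.2]{Henze} gave for their quotient. Let $\kappa_n$ be the volume of the Euclidean unit ball, and let
\[\gamma_n=2^{2-n}\,n!\,\kappa_n^2+(2n-3)2^n=O(\pi^n/\sqrt n).\]

\begin{theorem}\label{thm_GS}
For every spanning $K\in\K^n_0$, we have
\[\frac1{\gamma_n}\leq\frac{\LE(K)}{\LE(K^\star)\vol(K)}\leq\frac{(2n+1)\,n!}{2^n}.\]
The upper bound is best possible in every dimension.
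\end{theorem}

Lemma \ref{lem_layers} and Theorem \ref{thm_main} are proved in Section \ref{sec_main}. Sections \ref{sec_exact} and \ref{sec_appl} contain the proofs of Theorems \ref{thm_exact} and \ref{thm_GS}.

\section{Proofs of Lemma \ref{lem_layers} and Theorem \ref{thm_main}}\label{sec_main}

We use standard properties of mixed volumes, see \cite[Sects.~5.1, 5.3, 7.3]{Schneider}. They are nonnegative, translation invariant, monotone and Minkowski linear in each argument. If $K_1,\dots,K_r$ lie in a rational $r$-dimensional subspace $L$, then
\begin{equation}\label{eq_product}
\nu(K_1,\dots,K_n)=\nu(K_1,\dots,K_r)\,\nu(K_{r+1}/L,\dots,K_n/L),
\end{equation}
where the first factor is computed in $L$. For independent lattice vectors $x_1,\dots,x_r$, the number $\nu(\{\pm x_1,\dots,\pm x_r\})$ is the absolute value of their determinant with respect to a lattice basis of their span. Hence $\nu(X)\geq1$ for every centrally symmetric lattice polytope $X$. If $X'\subseteq X$ are two such polytopes, of dimensions $r'$ and $r$, then for $0\leq i\leq r'$
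\begin{equation}\label{eq_nested}
\nu(X[r-i],X'[i])\geq\nu(X[r-r'],X'[r'])=\nu(X')\,\nu(X/\lin X')\geq\nu(X').
\end{equation}
For a facet $F$ of an $n$-dimensional lattice polytope $P$, let $v_F$ be its primitive outer normal, and let $\Vol(F)$ be $(n-1)!$ times its lattice volume. If $h_K$ is the support function of $K$, then
\begin{equation}\label{eq_facets}
2^n\nu(P[n-1],K)=\sum_Fh_K(v_F)\Vol(F).
\end{equation}
Note that $h_K(v_F)\geq1$ when $K\in\K^n_0$ is spanning. Finally, let $K,K'\subset\R^{n-1}$ be compact and convex, let $t>0$, and let $C=\conv(K\times\{0\}\cup K'\times\{t\})$. Integration over the horizontal sections gives
\begin{equation}\label{eq_cayley}
2\nu(C[n])=t\sum_{i=0}^{n-1}\nu(K[n-1-i],K'[i]).
\end{equation}

The first proof begins with a Blaschke shaking, as do the arguments in \cite{FreyerLucas,WangXue}.

\begin{proof}[Proof of Lemma \ref{lem_layers}]
For $y\in X_0=P/u$, let $\ell(y)$ be the length of the fiber of $P$ over $y$, in units of $u$. The function $\ell$ is concave and even, $M=\lfloor\ell(0)\rfloor$, and $\ell\geq j$ on $X_j$. The convex body
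\[P^+=\{(y,t):y\in X_0,\ 0\leq t\leq\ell(y)\}\]
has the same volume as $P$. Put $L_j=\lin X_j$ and
\[Y_j=\conv\bigcup_{i=j}^M\big(X_i\times\{i-j\}\big)\subset L_j\times\R,\qquad t_j=\nu(Y_j[r_j+1]).\]
Then $t_M=0$, and $\nu(P)\geq t_0$ because $Y_0\subseteq P^+$.

Fix $1\leq j\leq M$ and write $d=r_{j-1}$. Since the $X_i$ are nested, we have $Y_j+(\{0\}\times[0,1])\subseteq Y_{j-1}$. We replace one copy of $Y_{j-1}$ by this sum and use \eqref{eq_product}. For $0\leq i\leq r_j$, this gives
\[\nu(Y_{j-1}[d+1-i],Y_j[i])\geq\nu(Y_{j-1}[d-i],Y_j[i+1])+\tfrac12\nu(X_{j-1}[d-i],X_j[i]).\]
Summing over $i$ and applying \eqref{eq_product} to the subspace $L_j\times\R$, we obtain
\[2t_{j-1}\geq\sum_{i=0}^{r_j}\nu(X_{j-1}[d-i],X_j[i])+2\nu(X_{j-1}/L_j)\,t_j.\]
By \eqref{eq_nested}, the right-hand side is at least $\nu(X_{j-1})+r_j\nu(X_j)+2t_j$. We use the displayed inequality for $j=1$ and this weaker form for $j\geq2$.
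\end{proof}

We need two facts about low dimensions. The second inequality below is a case of Hibi's lower bound theorem \cite{Hibi}, and its proof follows \cite[Sect.~2]{BHW}.

\begin{lemma}\label{lem_dim3}
Let $P\in\K^3_0$ be a lattice polytope with $I$ interior and $B$ boundary lattice points. Then $\sum_F\Vol(F)\geq2B-4$ and $8\nu(P)\geq2B-4+3(I-1)$.
\end{lemma}

\begin{proof}
Triangulate the facets using all their lattice points. By Euler's formula there are $2B-4$ triangles, which gives the first claim. Take the cones over them with apex $0$, and insert the other interior lattice points one at a time by stellar subdivision. A new point lies in the relative interior of a tetrahedron, a triangle or an edge, and the number of tetrahedra grows by $3$, by $4$ or by at least $3$, respectively. Each lattice tetrahedron has volume at least $\frac16$.
\end{proof}

For a lattice polytope $X\in\K^n_0$ and a finite nonempty set $S\subset\Z^n$, let
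\[\Gamma(X,S)=\sum_{i=1}^n\nu(X[n-i],(\conv S)[i]).\]
If $x\in X$ is a primitive lattice vector, then replacing one copy of $X$ by $[-x,x]$ in each term with $i<n$ shows that
\begin{equation}\label{eq_Gamma}
\Gamma(X,S)\geq\Gamma(X/x,S/x).
\end{equation}

\begin{lemma}\label{lem_Gamma}
If $\dim S\leq2$ or $\#S\leq4$, then $2\Gamma(X,S)\geq\#S-1$.
\end{lemma}

\begin{proof}
As long as $\dim S<n$, we can apply \eqref{eq_Gamma} with a vector $x$ that is not parallel to the affine hull of $S$. This changes neither $\#S$ nor $\dim S$. So let $\dim S=n\leq3$ and $T=\conv S$. The cases $n\leq1$ are clear.

Let $n=2$, and let $T$ have $I$ interior and $B$ boundary lattice points. Then $4\nu(X,T)\geq B$ by \eqref{eq_facets}, and $4\nu(T,T)=2I+B-2$ by Pick's formula. Hence $2\Gamma(X,S)\geq I+B-1\geq\#S-1$.

For $n=3$, the set $T$ is a tetrahedron. We have $8\nu(T,T,T)\geq1$ and, by \eqref{eq_facets}, $8\nu(X,T,T)\geq4$. It remains to show that $8\nu(X,X,T)\geq7$. We may assume that $0\in S$ and that $X=\conv\{\pm x_1,\pm x_2,\pm x_3\}$. Let $y_1=x_2\times x_3$, $y_2=x_3\times x_1$ and $y_3=x_1\times x_2$. The vectors $\Vol(F)v_F$ of the facets of $X$ are $\pm y_1\pm y_2\pm y_3$. By \eqref{eq_facets}, $8\nu(X,X,T)$ is therefore the sum of the widths of $T$ with respect to the four linear forms $y_1\pm y_2\pm y_3$. These widths are positive integers, and the forms are pairwise independent and congruent modulo $2$. Suppose that two of them had width $1$. After a change of signs, both would take only the values $0$ and $1$ on $S$, and so they would agree on $S$. This contradicts $\dim S=3$. The sum is thus at least $1+2+2+2$.
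\end{proof}

By a \emph{symmetric set} we mean a finite set $A=-A$ of lattice points that contains $0$. We put
\[N(A)=\frac{\#A-1}2\qquad\text{and}\qquad f(A)=1+\frac{N(A)-\dim A}2.\]
Inequality \eqref{eq_main} follows once we know that every symmetric set satisfies
\begin{equation}\label{eq_sets}
\nu(A)\geq f(A).
\end{equation}
For a set $A$ of dimension $r$, this inequality has two consequences.
\begin{enumerate}
\item[(a)] $N(A)\leq2\nu(A)+r-2$ and $N(A)\leq r\nu(A)$.
\item[(b)] If $\nu(A)<\frac32$, then $\nu(A)=1$ and $A=\{0,\pm x_1,\dots,\pm x_r\}$ for a basis $x_1,\dots,x_r$ of the lattice in $\lin A$.
\end{enumerate}
Indeed, the second bound in (a) is obvious for $r\leq1$, and for $r\geq2$ it follows from the first and $\nu(A)\geq1$. In (b) we have $N(A)=r$, so that $\nu(A)$ is an integer.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We prove \eqref{eq_sets} by induction on $n=\dim A$. We may assume that $A=P\cap\Z^n$, where $P=\conv A$. The cases $n\leq1$ are clear. Pick's formula gives $4\nu(P)\geq\#A-1$ for $n=2$, and Lemma \ref{lem_dim3} gives $8\nu(P)\geq2\#A-6$ for $n=3$, as required. Now let $n\geq4$, and suppose that $\nu(P)<f(A)$.

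\medskip\noindent\emph{Step 1: The direction of projection.}
Let $\|x\|=\nu(P[n-1],[-x,x])$. By \eqref{eq_product}, we have $\|x\|=\nu(P/x)>0$ for primitive $x$. Choose $u\in A\setminus\{0\}$ such that $q=\|u\|$ is minimal. Then $u$ is primitive. We adopt the notation of Lemma \ref{lem_layers} and put
\[k=\lfloor M/2\rfloor,\qquad N_j=N(R_j),\qquad f=f(R_0).\]
By induction, $1\leq f\leq\nu(R_0)=q$. No fiber of $P$ is longer than the one through $0$, so counting along the fibers gives
\begin{equation}\label{eq_count}
N(A)=k+N_0+N_1+\dots+N_M.
\end{equation}
Our assumption therefore reads
\begin{equation}\label{eq_contra}
2\nu(P)<2f+k-1+N_1+\dots+N_M.
\end{equation}

If $P$ contains a zonotope $\sum_i\lambda_i[-x_i,x_i]$ with $x_i\in A\setminus\{0\}$ and $\lambda_i\geq0$, then $\nu(P)\geq\sum_i\lambda_i\|x_i\|\geq q\sum_i\lambda_i$. In particular $\nu(P)\geq kq$, and so \eqref{eq_contra} forces $N_1\geq1$. We claim that
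\begin{equation}\label{eq_string}
2\nu(P)\geq(j+2)q\quad\text{if $N_j\geq1$, and $j$ is even or $j<M$.}
\end{equation}
Indeed, there are points $x,x+u,\dots,x+ju$ in $A\setminus\R u$. Put $c=x+\lfloor j/2\rfloor u$. For even $j$, the zonotope $[-c,c]+\frac j2[-u,u]$ has vertices $\pm x$ and $\pm(x+ju)$. For odd $j$, the zonotope
\[\tfrac12[-c,c]+\tfrac12[-c-u,c+u]+\tfrac j2[-u,u]\]
is the convex hull of $\pm x$, $\pm(x+ju)$ and $\pm\frac{j+1}2u$. In both cases it lies in $P$, which proves \eqref{eq_string}.

Let $m\geq1$ be the largest index with $N_m\geq1$. Whenever $2\nu(P)\geq(\mu+2)q$ with $\mu>0$, we get $\mu f<mN_1+k-1$ from \eqref{eq_contra}. If $m$ is even or $m<M$, we can take $\mu=\max\{m,2k-2\}$. This gives $f<N_1+\frac12$, and even $f<N_1$ if $k=1$. Otherwise $m=M=2k+1$, and we take $\mu=2k$, by \eqref{eq_string} with $j=2k$. This gives $2kf<(2k+1)N_1+k-1\leq3kN_1$. As $2f$ is an integer, we conclude that
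\begin{equation}\label{eq_f}
f\leq\tfrac32N_1-\tfrac12,\qquad\text{and}\qquad f\leq N_1-\tfrac12\quad\text{if }M=2.
\end{equation}

\medskip\noindent\emph{Step 2: The estimate from Lemma \ref{lem_layers}.}
Write $r=r_1\geq1$, $L=\lin R_1$, and
\[g=\nu(R_0/L),\qquad z=g\,\nu(R_1),\qquad w_i=\nu(X_0[n-1-i],X_1[i]).\]
Then $q=w_0\geq w_1\geq\dots\geq w_r=z\geq1$. Lemma \ref{lem_layers} and (a), applied to the sets $R_j$, give
\[2\nu(P)\geq w_0+\dots+w_r+z+(M-2)+N_2+\dots+N_M.\]
Let $b=0$ if $M=2$ and $b=1$ if $M\geq3$, so that $M-2\geq k-1+b$. Comparison with \eqref{eq_contra} yields
\begin{equation}\label{eq_w}
q+w_1+\dots+w_{r-1}+2z+b<2f+N_1.
\end{equation}
By the Alexandrov--Fenchel inequality, $w_i^2\geq w_{i-1}w_{i+1}$. Hence $w_iw_{r-i}\geq qz$, and so $w_1+\dots+w_{r-1}\geq(r-1)\sqrt{qz}$. Since $q\geq f$, it follows that
\begin{equation}\label{eq_AF}
(r-1)\sqrt{qz}+2z+b<f+N_1.
\end{equation}

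\medskip\noindent\emph{Step 3: We have $g=1$, and either $r\leq2$, or $r=N_1=3$, $z=1$ and $f\leq\frac52$.}
First let $r\leq2$, and suppose that $g\geq\frac32$. For $r=1$, (a) gives $z\geq\frac32N_1$. Then \eqref{eq_AF} gives $f>2N_1$, contrary to \eqref{eq_f}. For $r=2$, we have $z\geq\frac34N_1>\frac12f$. Thus
\[\sqrt{qz}+2z-N_1\geq\sqrt{fz}+\tfrac12N_1>\Big(\frac1{\sqrt2}+\frac13\Big)f>f,\]
contrary to \eqref{eq_AF}. Hence $g=1$ by (b).

Now let $r\geq3$. By (a), we have $N_1\leq2z+r-2\leq rz$, and \eqref{eq_AF} implies $(r-1)\sqrt{qz}+b<f+r-2$. Since $q\geq z\geq1$, this forces $f>z$. Put $s=\sqrt{f/z}>1$. Using $q\geq f$ and dividing by $z$, we get
\begin{equation}\label{eq_s}
(r-1)s<s^2+\frac{r-2-b}z,\qquad\text{and hence}\qquad(s-1)(s-r+2)>b.
\end{equation}
In particular $s>r-2$. We compare this with \eqref{eq_f}.
\begin{itemize}
\item If $r\geq5$, then $s^2<\frac32r\leq(r-2)^2$.
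\item If $r=4$ and $b=0$, then $s^2<4$.
\item If $r=4$ and $b=1$, then $s^2<6$, so $s<\frac52$ and $(s-1)(s-2)<1$.
\item If $r=3$ and $b=1$, then $f\leq3z+1\leq4z$, so $(s-1)^2\leq1$.
\item If $r=3$, $b=0$ and $z\geq\frac32$, then $s^2\leq2+\frac1{2z}\leq\frac73$, so $(s-1)^2<\frac13\leq1-\frac1z$.
\end{itemize}
Each case contradicts \eqref{eq_s}, the last one its first inequality. Therefore $r=3$, $M=2$ and $z<\frac32$. Now (b) gives $g=z=1$ and $N_1=3$, and \eqref{eq_f} gives $f\leq\frac52$.

\medskip\noindent\emph{Step 4: The case $r=n-1$.}
Here $n=4$ and $r=3$, and \eqref{eq_w} implies
\begin{equation}\label{eq_four}
q+w_1+w_2<2f+1,\qquad\text{where }f=\tfrac12(N_0-1)\leq\tfrac52.
\end{equation}
If $0$ is the only interior lattice point of $X_0$, then $X_0$ has at least $2N_0$ boundary lattice points. By \eqref{eq_facets} and Lemma \ref{lem_dim3}, we get $8w_1\geq4N_0-4=8f$. As $q\geq f$ and $w_2\geq1$, this contradicts \eqref{eq_four}.

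Otherwise $X_0$ has at least three interior lattice points, and Lemma \ref{lem_dim3} gives $q\geq f+\frac14$. Since $1\leq f\leq\frac52$, we have $4f+1\geq(f+\frac34)^2$. Thus $w_1+w_2\geq2\sqrt q\geq f+\frac34$, which again contradicts \eqref{eq_four}.

\medskip\noindent\emph{Step 5: The case $r<n-1$.}
Let $E\subset\R^n$ be the preimage of $L$, and let $p=n-1-r\geq1$. Since $g=1$, (b) shows that $A/E=\{0,\pm y_1,\dots,\pm y_p\}$ for a basis $y_1,\dots,y_p$ of $\Z^n/E$. Let $S$ be the set of points of $A$ that are mapped to $y_1$, and let $A'=A\setminus(S\cup-S)$. The set $A\cap E$ spans $E$, so $A'$ spans a hyperplane $H$, and $S$ lies in an adjacent lattice hyperplane. Let $S'\subset E$ be a lattice translate of $S$, and let $P'=\conv A'$.

The polytope $P$ contains $\conv(A'\cup S)$ and its negative, which lie on opposite sides of $H$. By \eqref{eq_cayley}, \eqref{eq_Gamma} and the induction hypothesis,
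\[\nu(P)\geq\nu(A')+\Gamma(P',S')\geq f(A')+\Gamma(P'/u,S'/u).\]
No two points of $S$ have the same image modulo $u$, because that image would belong to $R_1\subset L$. So $S'/u$ has $\#S$ elements, and its dimension is at most $r$. If $r=3$, then $N_0\geq3+\#S+(p-1)$. This means $f\geq\frac12(\#S+1)$, and so $\#S\leq4$. Thus Lemma \ref{lem_Gamma} applies in every case, and
\[\nu(P)\geq f(A')+\tfrac12(\#S-1)=f(A).\]
This contradiction proves \eqref{eq_sets}, and with it \eqref{eq_main}.

\medskip
Finally, $K$ contains a lattice crosspolytope, so $\nu(K)\geq1$, with equality if and only if $K=UC_n^\star$ with $U\in\mathrm{GL}_n(\Z)$. For $n\geq2$, we obtain
\[\LE(K)\leq4\nu(K)+2n-3\leq(2n+1)\nu(K),\]
and for $n=1$ we have $\LE(K)\leq2\nu(K)+1\leq3\nu(K)$. In both cases equality requires $\nu(K)=1$. Conversely, $\LE(C_n^\star)=2n+1$.
\end{proof}

\begin{remark}
It is natural to ask whether every lattice polytope $P\in\K^n_0$ satisfies
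\[n!\vol(P)\geq2^{n-2}\big(\LE(P)+\LE(\inter P)-2n+2\big).\]
For $n=2$ this is Pick's formula. It would contain both \eqref{eq_main} and the inequality of Liu and Tang. We have not been able to prove it.
\end{remark}

\section{Proof of Theorem \ref{thm_exact}}\label{sec_exact}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
The lower bound is \eqref{eq_main}. For the upper bound, let $l=\lceil a/(2n-1)\rceil$. Since $l\leq a\leq(2n-1)l$, there are integers $0\leq l_2,\dots,l_n\leq2l$ with $l+l_2+\dots+l_n=a$. Consider
\[K=\conv\{\pm le_1,\ \pm e_i,\ \pm(e_i+l_ie_1):2\leq i\leq n\}.\]
Its projection along $e_1$ is $C_{n-1}^\star$. Because $l_i\leq2l$, the fiber over $(y_2,\dots,y_n)$ has length $2l(1-\sum_i|y_i|)+\sum_il_i|y_i|$. Hence
\[\LE(K)=2l+1+2\sum_i(l_i+1)=2N+1\quad\text{and}\quad2\nu(K)=2l+\sum_il_i=a+l.\]
If $N\leq3n-2$, then $l=1$ and the two bounds agree.

It remains to show that $2\nu(P)\geq a+l$ for every lattice polytope $P\in\K^n_0$ with $2N+1$ lattice points, provided that $N$ is large. Let $t\geq2$ be an integer with $t^n<2N+1$. Two lattice points of $P$ are congruent modulo $t$, and half their difference lies in $P$. So there is a primitive $u\in P$ for which $M\geq t$ in Lemma \ref{lem_layers}. We define $k$, $N_j$ and $q=\nu(R_0)$ as before. Then \eqref{eq_count} and $\nu(P)\geq kq$ still hold. Lemma \ref{lem_layers} and \eqref{eq_nested} give
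\begin{equation}\label{eq_simple}
2\nu(P)\geq\sum_{j=1}^Ms_j,\qquad\text{where }s_j=(r_j+1)\nu(R_j).
\end{equation}

Suppose first that $q<\frac32$. By (b), we have $N_j=r_j\leq n-1$ for all $j$, and $N_0=n-1$. Hence
\[a=k+N_1+\dots+N_M\leq(2n-1)M/2,\]
so that $M-k=\lceil M/2\rceil\geq l$. Now \eqref{eq_simple} gives $2\nu(P)\geq M+a-k\geq a+l$.

Now suppose that $q\geq\frac32$. Let $J$ be the set of indices $1\leq j\leq M$ with $r_j=n-1$ and $\nu(R_j)=1$. By (a),
\[N_j+\frac12\leq s_j\left(1-\frac{1-1/(2\nu(R_j))}{r_j+1}\right).\]
Put $\alpha=1-\frac1{2n}$. The last factor equals $\alpha$ for $j\in J$. For $j\notin J$ we have $r_j\leq n-2$ or $\nu(R_j)\geq\frac32$, so it is at most $\alpha-\eta$, where
\[\eta=\min\Big\{\frac1{2n-2},\frac2{3n}\Big\}-\frac1{2n}\in(0,\alpha).\]
If $J\neq\emptyset$ and $j=\max J$, then the body $P^+$ from the proof of Lemma \ref{lem_layers} contains $X_0\times\{0\}$ and $X_j\times\{j\}$. By \eqref{eq_cayley} and \eqref{eq_nested},
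\[2\nu(P)\geq j(q+n-1)\geq(n+\tfrac12)\,\#J.\]
Thus $\sum_{j\in J}s_j=n\,\#J\leq\frac{2n}{2n+1}\,2\nu(P)$, which also holds for empty $J$. Moreover, $N_0\leq(n-1)q\leq(n-1)\nu(P)/k$. From \eqref{eq_count} and \eqref{eq_simple} we obtain
\[N\leq N_0+\sum_{j=1}^M\Big(N_j+\frac12\Big)\leq2\nu(P)\Big(\frac{n-1}{2k}+\alpha-\frac\eta{2n+1}\Big).\]
For large $N$, we can choose $t$, and hence $k$, so large that the bracket is at most $\alpha$. Then $2\nu(P)\geq N+\frac N{2n-1}\geq a+l$, because $N\geq a+1$.
\end{proof}

\begin{remark}
We do not determine $v(n,N)$ for the remaining values of $N$. Some restriction is necessary in Theorem \ref{thm_exact}: the cube $[-1,1]^3$ has $a=11$ and attains the lower bound $12$, whereas the upper bound is $14$.
\end{remark}

\section{An application of Theorem \ref{thm_main}}\label{sec_appl}

As in \cite{GS,Henze}, the lower bound in Theorem \ref{thm_GS} rests on an estimate for $\LE(K)\vol(K^\star)$.

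\begin{corollary}\label{cor_polar}
Every spanning $K\in\K^n_0$ satisfies $\LE(K)\vol(K^\star)\leq\gamma_n$.
\end{corollary}

\begin{proof}
For $K=[-t,t]$ with $t\geq1$, the product is at most $2(2t+1)/t\leq6=\gamma_1$. Let $n\geq2$. Since $K$ contains a lattice crosspolytope, we have $\vol(K^\star)\leq2^n$. The Blaschke--Santal\'o inequality \cite{Santalo} states that $\vol(K)\vol(K^\star)\leq\kappa_n^2$. It remains to multiply $\LE(K)\leq2^{2-n}n!\vol(K)+2n-3$ by $\vol(K^\star)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_GS}]
The upper bound follows from \eqref{eq_ratio} and $\LE(K^\star)\geq1$. The bodies $K=(1+\varepsilon)C_n^\star$ with $0<\varepsilon<1$ have $\LE(K)=2n+1$ and $\LE(K^\star)=1$, so it cannot be improved.

For the lower bound we follow \cite[Sect.~3]{Henze}. Let $L$ be the orthogonal complement of $\lin(K^\star\cap\Z^n)$, and let $d=n-\dim L$. The body $K/L$ is polar to $K^\star\cap L^\perp$, and the corresponding lattices are dual. Corollary \ref{cor_polar}, together with $\gamma_0=1$, gives $\LE(K^\star)\vol(K/L)\leq\gamma_d$. Van der Corput's theorem \cite{vdC} gives $\vol(K\cap L)\leq2^{n-d}\LE(K)$. Among the sections of $K$ parallel to $L$ the central one is largest, so
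\[\vol(K)\leq\vol(K\cap L)\vol(K/L)\leq2^{n-d}\gamma_d\,\frac{\LE(K)}{\LE(K^\star)}.\]
It remains to see that $2^{-d}\gamma_d=4\beta_d+2d-3$ is increasing in $d$, where $\beta_d=d!\,\kappa_d^2/4^d$. We have $\beta_0=\beta_1=1$. For $d\geq1$, the estimate $\kappa_d^2/\kappa_{d+1}^2\leq\frac{d+2}{2\pi}$ from \cite[Lem.~1]{BGW} gives $\beta_{d+1}/\beta_d\geq\frac{\pi(d+1)}{2(d+2)}>1$.
\end{proof}

\begin{remark}
The symmetric Mahler inequality $\vol(K)\vol(K^\star)\geq4^n/n!$, announced in \cite{OpenAI}, extends the upper bound to all $K\in\K^n_0$. Indeed, let $L=\lin(K\cap\Z^n)$. That inequality and van der Corput's theorem give $\LE(K^\star)\geq1/\nu(K/L)$. By \eqref{eq_ratio} and \eqref{eq_product}, it follows that
\[\frac{\LE(K)}{\LE(K^\star)}\leq(2n+1)\,\nu(K\cap L)\,\nu(K/L)\leq(2n+1)\,\nu(K).\]
\end{remark}

\end{document}
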